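\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=cyan}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{Global inviscid limit of the two-dimensional viscous Saint-Venant
equations in a disk for large axisymmetric data with swirl}
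\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the inviscid limit holds for all time for axisymmetric
solutions of the viscous Saint-Venant equations in a disk with the no-slip
boundary condition. The data are arbitrarily large and may have swirl, jumps
and dry regions. The pressure is $\rho^\gamma$ with any $\gamma>1$. Both the
symmetric and the gradient stress are covered, as are the
Bresch--Desjardins viscosities $\rho^\alpha$, $1/2<\alpha<1$, with the
gradient stress. Along a subsequence the solutions converge strongly in the
space-time energy norm, up to the center and the wall, to a weak solution of
the compressible Euler equations with nonincreasing energy. In the limit
every fluid ring keeps its angular momentum, and the vorticity in the boundary
layer dissipates no energy. In particular, the inviscid Saint-Venant system in
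a circular basin has a global weak solution for large rotating data. The
main step is a velocity estimate for waves trapped between the wall and the
center, obtained from the interaction of two entropies.
\end{abstract}
\tableofcontents

\section{Introduction}

We study the limit $\eps\to0$ for the system
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
&\rho_t+\divg(\rho u)=0,\\
&(\rho u)_t+\divg(\rho u\otimes u)+\nabla P=\eps\divg\mathbb S,
\end{aligned}
\right.
\end{equation}
posed in the disk $\Omega=B_R\subset\R^2$. The unknowns are the density
$\rho$ and the velocity $u$, the pressure is $P=\rho^\gamma$ with $\gamma>1$,
and
\begin{equation}\label{eq:stress}
\mathbb S=2\rho^\alpha\bigl(\mathbb Du+\sigma\mathbb Au
+(\alpha-1)(\divg u)I\bigr),\qquad
\tfrac12<\alpha\le1,\quad\sigma\in\{0,1\}.
\end{equation}
The matrices $\mathbb Du$ and $\mathbb Au$ are the symmetric and
antisymmetric parts of $\nabla u$. We speak of the symmetric stress if
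$\sigma=0$ and of the gradient stress if $\sigma=1$. For $\alpha=1$ and
$\gamma=2$ these are two standard forms of the viscous Saint-Venant
equations. We prescribe
\begin{equation}\label{eq:data}
(\rho,u)|_{t=0}=(\rho_0^\eps,u_0^\eps),\qquad u|_{\partial\Omega}=0.
\end{equation}
The formal limit is the isentropic Euler system with an impermeable wall,
\begin{equation}\label{eq:euler}
\rho_t+\divg(\rho u)=0,\qquad
(\rho u)_t+\divg(\rho u\otimes u)+\nabla P=0,\qquad
u\cdot n|_{\partial\Omega}=0,
\end{equation}
which for $\gamma=2$ is the inviscid Saint-Venant system.

Three obstacles stand between \eqref{eq:model} and \eqref{eq:euler}.
Inviscid solutions form shocks, converging waves amplify without bound at
the center, and the tangential velocity has a boundary layer at the wall.
We first recall what is known about the viscous problem and about these
obstacles.

For fixed $\eps$, the system has the additional entropy of Bresch and
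Desjardins \cite{BD2004,BDL2003}, called the BD entropy. Huang, Meng and Zhang
\cite{HMZ2025} and Chen, Zhang and Zhu \cite{CZZ2025} used it to construct
large global radial solutions without swirl, in a ball and in the whole space
respectively. Huang, Lei and Meng \cite{HLM2026} then admitted swirl, and
proved that \eqref{eq:model}--\eqref{eq:data} has a global classical solution
for all smooth axisymmetric data with positive density. Their pointwise
bounds depend on $\eps$.

In one space dimension, global entropy solutions of the isentropic Euler
equations were constructed by compensated compactness by DiPerna
\cite{DiPerna1983}, and for all $\gamma>1$ through the subsequent work
of several authors; see \cite{LPT1994,LPS1996} and the references there.
LeFloch and Westdickenberg \cite{LW2007} extended the method to
finite-energy solutions with geometric effects. Chen and Perepelitsa
\cite{CP2010} justified the limit of the Navier--Stokes equations on the line
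for large data, and Huang, Pan, Wang, Wang and Zhai \cite{HPWWZ2014} treated
density-dependent viscosity. Spherically symmetric Euler flows in the whole
space were obtained from artificial viscosities by Chen and Perepelitsa
\cite{CP2015} and Schrecker \cite{Schrecker2020}, and from a physical
viscosity of BD type by Chen and Wang \cite{CW2022}. The last paper is the
closest to ours. In all these finite-energy results the domain is unbounded
and there is no swirl. The higher integrability of the velocity comes from an
estimate of Lions, Perthame and Tadmor \cite{LPT1994}, which uses that waves
escape to infinity. Among recent results, Hu, Xin and Yuan \cite{HXY2026}
treat expanding spherically symmetric flows, and Meng and Vasseur
\cite{MV2026} treat a one-dimensional outflow problem.

For Euler flows with swirl, Chen and Glimm \cite{CG1996} proved global
existence outside a solid core. Yuan \cite{Yuan2020} included the origin for
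a class of outgoing data that vanish there. Neither construction is a limit
of Navier--Stokes flows.

For the no-slip condition, Kato \cite{Kato1984} showed that incompressible
flows converge to a smooth Euler flow exactly when the dissipation in a thin
boundary strip vanishes. Sueur \cite{Sueur2014} gave a compressible version
of the criterion. Convergence is known for circularly symmetric
incompressible flows in a disk \cite{LMN2008}. Frid and Shelukhin
\cite{FS1999} let the shear viscosity vanish in a compressible flow between
two cylinders, keeping a positive bulk viscosity.

Here we let the whole viscosity vanish in the setting of \cite{HLM2026}, with
all three obstacles present. To our knowledge, this is the first inviscid
limit for large compressible flows in a bounded multidimensional domain with
no-slip boundary that holds beyond the formation of shocks.

\subsection{Notations and main result}

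A pair $(\rho,u)$ is axisymmetric if
\[
\rho=\rho(r,t),\qquad u=U(r,t)e_r+W(r,t)e_\theta,\qquad r=|x|,
\]
where $e_r$ and $e_\theta$ are the radial and tangential unit vectors. The
angular momentum per unit mass, the mass coordinate and the energy are
\[
\Gamma=rW,\qquad m(r,t)=\int_0^r\rho(s,t)\,s\dd s,\qquad
E(t)=\int_\Omega\Bigl(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\Bigr)\dd x.
\]

The initial data for \eqref{eq:euler} are axisymmetric and satisfy
\begin{equation}\label{eq:initial}
\rho_0\ge0,\qquad M:=\int_0^R\rho_0r\dd r>0,\qquad
\int_\Omega\bigl(\rho_0|u_0|^2+\rho_0^\gamma+\rho_0|rW_0|^3\bigr)\dd x<\infty.
\end{equation}
Their energy is denoted by $E_0$. The initial mass coordinate $m_0$ carries
the measure $\rho_0r\dd r$ to Lebesgue measure on $(0,M)$, and it is
injective outside a $\rho_0r\dd r$-null set. Hence there is a function
$\Gamma_*\in L^3(0,M)$ such that
\begin{equation}\label{eq:Gammastar}
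rW_0(r)=\Gamma_*(m_0(r))\qquad\text{for almost every $r$ with }\rho_0(r)>0.
\end{equation}
We extend $\Gamma_*$ by zero outside $(0,M)$.

The data $(\rho_0^\eps,u_0^\eps)\in H^3(\Omega)$ for \eqref{eq:model} are
axisymmetric, with $\rho_0^\eps>0$ on $\overline\Omega$ and
$u_0^\eps|_{\partial\Omega}=0$. We assume the compatibility condition of
\cite{HLM2026}, that the value of $u_t$ at $t=0$ computed from
\eqref{eq:model} lies in $H_0^1(\Omega)$. We also assume that
\begin{equation}\label{eq:approx}
\rho_0^\eps\to\rho_0\ \text{ in }L^\gamma,\qquad
\sqrt{\rho_0^\eps}\,u_0^\eps\to\sqrt{\rho_0}\,u_0\ \text{ in }L^2,\qquad
\eps\norm{\nabla(\rho_0^\eps)^{\alpha-1/2}}_{L^2}\le C.
\end{equation}

\begin{definition}[Global weak solutions]\label{def:weak}
A pair $(\rho,u)$ with $\rho\ge0$ is a global finite-energy weak solution of
\eqref{eq:euler} with data $(\rho_0,u_0)$ if $E(t)\le E(s)\le E_0$ for almost
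all $0<s<t$, and
\begin{gather}
\int_0^\infty\!\!\int_\Omega(\rho\zeta_t+\rho u\cdot\nabla\zeta)\dd x\dd t
+\int_\Omega\rho_0\zeta(\cdot,0)\dd x=0,\label{eq:weakmass}\\
\int_0^\infty\!\!\int_\Omega\bigl(\rho u\cdot\varphi_t
+\rho u\otimes u:\nabla\varphi+P\divg\varphi\bigr)\dd x\dd t
+\int_\Omega\rho_0u_0\cdot\varphi(\cdot,0)\dd x=0\label{eq:weakmom}
\end{gather}
for all $\zeta,\varphi\in C_c^1(\overline\Omega\times[0,\infty))$ with
$\varphi\cdot n=0$ on $\partial\Omega$.
\end{definition}

The test functions need not be symmetric, and they need not vanish at the
center or on the wall.

\begin{theorem}\label{thm:main}
Let $\gamma>1$. Suppose that either $\alpha=1$ and $\sigma\in\{0,1\}$, or
$1/2<\alpha<1$ and $\sigma=1$. Assume \eqref{eq:initial} and
\eqref{eq:approx}, and let $(\rho^\eps,u^\eps)$ be the global classical
solution of \eqref{eq:model}--\eqref{eq:data}. Then every sequence
$\eps\to0$ has a subsequence along which, for every $T>0$,
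\begin{equation}\label{eq:main-convergence}
\rho^\eps\to\rho\ \text{ in }L^\gamma(\Omega\times(0,T)),\qquad
\sqrt{\rho^\eps}\,u^\eps\to\sqrt\rho\,u\ \text{ in }L^2(\Omega\times(0,T)).
\end{equation}
The limit is an axisymmetric global finite-energy weak solution of
\eqref{eq:euler} with data $(\rho_0,u_0)$. It satisfies
\begin{equation}\label{eq:main-kelvin}
rW(r,t)=\Gamma_*(m(r,t))\qquad\text{almost everywhere in }\{\rho>0\}.
\end{equation}
Moreover, without passing to a subsequence,
\begin{equation}\label{eq:main-kato}
\eps\int_0^T\!\!\int_\Omega(\rho^\eps)^\alpha|x|^2|\curl u^\eps|^2\dd x\dd t
\longrightarrow0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:euler}
For every $\gamma>1$ and all axisymmetric data satisfying \eqref{eq:initial},
the Euler system \eqref{eq:euler} has a global finite-energy weak solution
that satisfies \eqref{eq:main-kelvin}.
\end{corollary}

\begin{remark}
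The case $\alpha=1$, $\gamma=2$ is the passage from the viscous to the
inviscid Saint-Venant equations, for either stress. The data may vanish on
open sets, may have jumps, and need not be at rest on the wall. The cubic
condition in \eqref{eq:initial} holds whenever the circulation $2\pi rW_0$ is
bounded.
\end{remark}

\begin{remark}
Identity \eqref{eq:main-kelvin} is Kelvin's circulation theorem for the weak
solution. It holds across shocks and after waves have focused at the center.
Statement \eqref{eq:main-kato} is Kato's condition for the vorticity. By
\eqref{eq:main-convergence}, the energy of the viscous solution converges for
almost every time along a further subsequence. Thus $E_0-E(t)$ is exactly the
limit of the viscous dissipation up to time $t$.
\end{remark}

\begin{remark}\label{rmk:limits}
The theorem has the following limitations. It relies on symmetry, and it does
not settle the regularity of large non-symmetric viscous flows. We do not
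prove uniqueness of the limit, and we obtain the energy inequality only in
integrated form. The symmetric stress with $\alpha<1$ is not covered. The
only step that fails in that case is \eqref{eq:Gamma2}.
\end{remark}

\subsection{Main ideas of the proof}

Put $\theta=(\gamma-1)/2$. The compactness theorem of \cite{CP2010} requires
local space-time bounds for $\rho^{\gamma+1}$ and for
$\rho(|U|+\rho^\theta)^3$. The first follows by testing the radial momentum
equation with a multiple of the mass coordinate. A weighted virial identity,
of the kind used by Jiang and Zhang \cite{JZ2001}, shows that the energy
cannot concentrate at the center over a time interval.

The second quantity is comparable to the flux of the entropy generated by
$\xi|\xi|/2$. The balance law for this entropy compares the time-integrated
flux at two radii. In the whole space one of the radii is sent to infinity.
In the disk it ends at the wall, where the flux contains
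$\rho^{\gamma+\theta}(R,t)$ and a viscous stress, and neither is controlled.
The difficulty reflects a possible scenario: a light and very fast layer
could travel between the wall and the center many times with bounded energy.

We take the reference location inside the fluid instead. By the energy bound,
at each time a fixed fraction of the mass has bounded density and velocity.
This part of the fluid moves, but it is detected by an entropy $\eta_0$ with
a compactly supported generator, which obeys its own balance law. We use the
primitive $\int_r^R\eta_0\,s\dd s$ as a test function for the first entropy
pair $(\eta,q)$. This produces the interaction term $\eta q_0-\eta_0q$, in the
spirit of the functionals of Tartar \cite{Tartar1979} and Bony
\cite{Bony1987}. The interaction term vanishes on fast light states. It is
bounded by $C(1+\rho^{\gamma+1})$ if $\gamma\le3$, and it is of lower order than
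$q$ if $\gamma>3$. We thereby bound the flux on a small annulus near the
center. A second multiplier carries the bound out to the wall.

The centrifugal force contributes $\rho W^2(|U|+\rho^\theta)$ to the balance
law. This term has a good sign in the first step and a bad sign in the second.
We therefore treat the swirl before the radial velocity. Comparing $\Gamma$
with functions of the mass coordinate, which are transported exactly, gives
\[
\delta_\eps:=\sup_{0\le t\le T}\int_0^R\rho\,|\Gamma-\Gamma_*(m)|^2r\dd r
\longrightarrow0,
\]
boundary layer included. This convergence is only quadratic, so we truncate
the entropy at a level $\Lambda$. The resulting flux is bounded by
$C(1+\Lambda\delta_\eps)$. The choice $\Lambda\approx\delta_\eps^{-1}$ then
brings us within the scope of \cite{CP2010}.

\section{Preliminary estimates}

The viscous solutions are provided by the following result. It is stated in
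\cite{HLM2026} for $\eps=1$ and arbitrary $R$. The general case follows by
the change of variables $(x,t)\mapsto(x/\eps,t/\eps)$.

\begin{lemma}[{Global classical solutions \cite[Theorem 1.2]{HLM2026}}]
\label{lem:existence}
Let $1/2<\alpha\le1$, $\gamma>1$, $\sigma\in\{0,1\}$ and $\eps>0$. For data
$(\rho_0^\eps,u_0^\eps)$ as above, \eqref{eq:model}--\eqref{eq:data} has a
unique global axisymmetric classical solution. Its density is positive on
$\overline\Omega\times[0,\infty)$, and for every $T>0$,
\[
\rho,u\in C([0,T];H^3),\qquad \rho_t\in C([0,T];H^2),\qquad
u_t\in L^2(0,T;H^2).
\]
\end{lemma}

Fix $T>0$. Until Section \ref{sec:limit} we omit the superscript $\eps$ on the
solution. We take $\eps\le1$ so small that the total mass $M^\eps=m(R,t)$ is
at least $3M/4$. Constants $C$ may depend on $T$, on the parameters and on the
bounds for the data, but never on $\eps$. For $0\le a<R$ we set
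$Q_a=(a,R)\times(0,T)$, and double integrals are taken with respect to
$\dd r\dd t$. Constants in estimates on $Q_a$ may depend on $a>0$. We write
\[
\mu=\rho^\alpha,\qquad \theta=\frac{\gamma-1}2,\qquad
f=\frac{\sqrt\gamma}{\theta}\rho^\theta,\qquad A=|U|+f,\qquad
\D=\eps\mu\bigl(|\nabla u|^2+f_r^2\bigr),
\]
and recall that $|\nabla u|^2=U_r^2+W_r^2+(U^2+W^2)/r^2$.

The continuity equation gives $m_r=r\rho$ and $m_t=-r\rho U$. The radial and
hoop components of the viscous stress are
\[
\Sigma=2\eps\mu\bigl(U_r+(\alpha-1)\divg u\bigr),\qquad
\Sigma'=2\eps\mu\Bigl(\frac Ur+(\alpha-1)\divg u\Bigr),
\]
so that
\begin{equation}\label{eq:Sigma}
|\Sigma|+|\Sigma'|\le C(\eps\mu\D)^{1/2}.
\end{equation}
For both stresses, the two components of the momentum equation read
\begin{gather}
(r\rho U)_t+\bigl(r(\rho U^2+P-\Sigma)\bigr)_r=P+\rho W^2-\Sigma',
\label{eq:radial}\\
r\rho(\Gamma_t+U\Gamma_r)
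=(1+\sigma)\eps\Bigl[\bigl(\mu(r\Gamma_r-(2-\sigma)\Gamma)\bigr)_r
-\sigma\mu\Gamma_r\Bigr].\label{eq:angular}
\end{gather}
Both $U$ and $W$ vanish at $r=R$ and are $O(r)$ at $r=0$.

\begin{lemma}[Energy and BD entropy]\label{lem:basic}
The energy $E(t)$ is nonincreasing, and
\begin{equation}\label{eq:basic}
\sup_{0\le t\le T}\int_0^R\bigl(\rho A^2+\rho W^2+\rho^\gamma\bigr)r\dd r
+\iint_{Q_0}r\D\le C.
\end{equation}
Moreover, for $0\le r\le R$ and $0\le t\le T$,
\begin{equation}\label{eq:mu}
\eps r\mu\le C,\qquad \eps\int_0^R\mu\dd r\le C,\qquad
m(r,t)\le Cr^{2-2/\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
Let $v=u+2\alpha\eps\rho^{\alpha-2}\nabla\rho$. After rescaling, the two
identities in the proof of \cite[Lemma 2.2]{HLM2026} are
\begin{gather*}
E'(t)+2\eps\int_\Omega\mu\bigl(|\mathbb Du|^2+\sigma|\mathbb Au|^2
+(\alpha-1)(\divg u)^2\bigr)\dd x=0,\\
\frac{\dd}{\dd t}\int_\Omega\Bigl(\frac{\rho|v|^2}2
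+\frac{\rho^\gamma}{\gamma-1}\Bigr)\dd x
+2\eps\int_\Omega\mu\bigl(\alpha f_r^2+(1+\sigma)|\mathbb Au|^2\bigr)\dd x=0.
\end{gather*}
The initial values of both functionals are bounded by \eqref{eq:approx}.
Since $|\mathbb Du|^2+(\alpha-1)(\divg u)^2\ge(2\alpha-1)|\mathbb Du|^2$, we
obtain \eqref{eq:basic} and a bound for $\int_\Omega\rho|v|^2\dd x$.

From $2\eps\nabla\mu=\rho(v-u)$ and the Cauchy--Schwarz inequality,
$\eps\int_0^R|\mu_r|r\dd r\le C$. As $\mu\le1+\rho$, there is a point of
$[R/2,R]$ where $\mu\le C$, and therefore $\eps\mu(R,t)\le C$. The first two
bounds in \eqref{eq:mu} now follow from
\[
\mu(r,t)\le\mu(R,t)+\frac1r\int_r^R|\mu_s|s\dd s,\qquad
\int_0^R\mu\dd r=R\mu(R,t)-\int_0^Rr\mu_r\dd r.
\]
The third follows from H\"older's inequality and \eqref{eq:basic}.
\end{proof}

The next lemma rules out concentration at the center and improves the
integrability of the density up to the wall.

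\begin{lemma}[Space-time estimates]\label{lem:spacetime}
We have
\begin{equation}\label{eq:center}
\iint_{Q_0}r^{1/2}\bigl(\rho|u|^2+\rho^\gamma\bigr)\le C
\end{equation}
and
\begin{equation}\label{eq:density}
\iint_{Q_0}r^3\rho^{\gamma+1}\le C.
\end{equation}
For every $a>0$,
\begin{equation}\label{eq:small}
\iint_{Q_a}\eps\mu(1+\rho^2)\longrightarrow0\qquad\text{as }\eps\to0.
\end{equation}
\end{lemma}

\begin{proof}
If $\varphi(r,t)$ vanishes at $r=0$ and $r=R$, then \eqref{eq:radial} gives
\begin{equation}\label{eq:virial}
\Bigl[\int_0^Rr\rho U\varphi\dd r\Bigr]_0^T
=\iint_{Q_0}\Bigl(r\rho U\varphi_t+r(\rho U^2+P-\Sigma)\varphi_r
+(P+\rho W^2-\Sigma')\varphi\Bigr).
\end{equation}
The left-hand side is bounded whenever $\varphi$ is. By \eqref{eq:Sigma},
\eqref{eq:basic} and \eqref{eq:mu},
\begin{equation}\label{eq:SigmaL1}
\iint_{Q_0}r^{1/2}(|\Sigma|+|\Sigma'|)
\le C\Bigl(\iint_{Q_0}\eps\mu\Bigr)^{1/2}\Bigl(\iint_{Q_0}r\D\Bigr)^{1/2}\le C.
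\end{equation}

Take $\varphi=r^{1/2}-R^{-1/2}r$ in \eqref{eq:virial}. The first part of
$\varphi$ produces $r^{1/2}(\frac12\rho U^2+\frac32P+\rho W^2)$. The
inviscid terms produced by the second part are bounded by \eqref{eq:basic},
and all viscous terms by \eqref{eq:SigmaL1}. This proves \eqref{eq:center}.

Next take $\varphi=r(m-M^\eps)$, for which $\varphi_t=-r^2\rho U$ and
$\varphi_r=m-M^\eps+r^2\rho$. The terms $r^3\rho^2U^2$ cancel, and
\[
\iint_{Q_0}r^3\rho(P-\Sigma)
=\Bigl[\int_0^Rr\rho U\varphi\dd r\Bigr]_0^T
+\iint_{Q_0}r(M^\eps-m)\bigl(\rho|u|^2+2P-\Sigma-\Sigma'\bigr)\le C.
\]
By \eqref{eq:Sigma}, \eqref{eq:mu} and $\gamma>1$,
\[
r^3\rho|\Sigma|\le Cr^2\rho\,(r\D)^{1/2}
\le\tfrac12r^3\rho^{\gamma+1}+C(1+r\D).
\]
This proves \eqref{eq:density}.

Finally, let $K\ge1$. Distinguishing $\rho\le K$ from $\rho>K$, we have on
$Q_a$
\[
\eps\mu(1+\rho^2)\le2\eps K^3+CK^{1-\gamma}\rho^{\gamma+1}.
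\]
Let $\eps\to0$ and then $K\to\infty$ to obtain \eqref{eq:small}.
\end{proof}

We now introduce the weak entropies. Let $\lambda=(3-\gamma)/(2\gamma-2)$, and
let $\av{\cdot}$ denote the average over $s\in(-1,1)$ with respect to the
probability measure proportional to $(1-s^2)^\lambda\dd s$. For a generator
$\psi$, evaluated at $\xi=U+sf$, put
\begin{equation}\label{eq:pair}
\begin{aligned}
\eta&=\rho\av\psi,&\qquad q&=\rho\av{(U+\theta sf)\psi},\\
b&=\av{\psi'},&\qquad S&=\theta\rho f\bigl(\av{s\psi}-U\av{s\psi'}\bigr).
\end{aligned}
\end{equation}
By \cite{LPT1994}, $(\eta,q)$ is an entropy pair of the one-dimensional
isentropic Euler equations. This means that, for all $C^1$ functions $\rho>0$
and $U$,
\begin{equation}\label{eq:entropy1d}
\eta_t+q_r=\bigl(\av\psi+\theta f\av{s\psi'}\bigr)\bigl(\rho_t+(\rho U)_r\bigr)
+b\,\bigl(\rho U_t+\rho UU_r+P_r\bigr).
\end{equation}

\begin{lemma}[Entropy balance]\label{lem:balance}
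If $\psi'$ is Lipschitz, then
\begin{equation}\label{eq:balance}
(r\eta)_t+\bigl(r(q-b\Sigma)\bigr)_r=S+b\rho W^2-b\Sigma'-r\Sigma b_r,
\qquad |\Sigma b_r|\le C\norm{\psi''}_{L^\infty}\D.
\end{equation}
If $\psi\in C_c^2(\R)$ is supported in $[-K,K]$, then $\eta,q,b,S$ vanish
unless $A\le2f+K$. With $\kappa=(1+f)^{-\min\{1,1+\lambda\}}$ and constants
depending on $\psi$,
\begin{equation}\label{eq:compactgen}
|\eta|\le C\rho\kappa,\qquad |q|\le C\rho\kappa(1+f),\qquad
|b|\le C\kappa,\qquad |S|\le C(\rho+\rho^\gamma).
\end{equation}
In that case $\eta$ and $q$ are bounded in $L^p(Q_a)$ for
$p=\min\{\gamma+1,4\}>2$ and every $a>0$, and the right-hand side of the
identity in \eqref{eq:balance} is bounded in $L^1(Q_a)$.
\end{lemma}

\begin{proof}
Insert $\rho_t+(\rho U)_r=-\rho U/r$ and
$r(\rho U_t+\rho UU_r+P_r)=\rho W^2+(r\Sigma)_r-\Sigma'$ into
\eqref{eq:entropy1d}. Since $q-\rho U(\av\psi+\theta f\av{s\psi'})=S$, we
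obtain the identity. The bound for $\Sigma b_r$ follows from
$|b_r|\le\norm{\psi''}_{L^\infty}(|U_r|+|f_r|)$.

Now let $\psi$ be supported in $[-K,K]$. The set of $s$ with $|U+sf|\le K$ is
empty if $|U|>f+K$. Otherwise it is an interval of length at most $2K/f$, so
its probability is at most $C\kappa$. This gives \eqref{eq:compactgen}.

If $\gamma\le3$, then $\lambda\ge0$ and $|q|\le C\rho$. If $\gamma>3$, then
$-\lambda\theta=(\gamma-3)/4$ and $|q|\le C(1+\rho^{(\gamma+1)/4})$. The $L^p$
bound thus follows from \eqref{eq:density}. The $L^1$ bound follows from
\eqref{eq:compactgen}, \eqref{eq:basic} and \eqref{eq:SigmaL1}.
\end{proof}

We shall use the following local compactness theorem, which is the content of
\cite[Sections 5--7]{CP2010}; see also \cite{HPWWZ2014}. Those papers
normalize the pressure so that $f=\rho^\theta$. Multiplying $\rho$ by a
constant converts one normalization into the other.

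\begin{lemma}[Chen--Perepelitsa]\label{lem:CP}
Let $\gamma>1$, and let $\rho_k>0$ and $U_k$ be measurable functions on an open
rectangle $O$ in the $(r,t)$ plane. Assume that
$\rho_k^{\gamma+1}+\rho_k|U_k|^3+\rho_k^{\gamma+\theta}$ is bounded in
$L^1_{\rm loc}(O)$. Assume also that, for every $\psi\in C_c^2(\R)$, the
sequence $\partial_t\eta(\rho_k,U_k)+\partial_rq(\rho_k,U_k)$ is precompact in
$H^{-1}_{\rm loc}(O)$. Then a subsequence of $(\rho_k,\rho_kU_k)$ converges
almost everywhere in $O$.
\end{lemma}

\section{The tangential velocity}\label{sec:swirl}

The result of this section needs no compactness of $\rho$ or $U$. We shall
repeatedly use the change of variables
\begin{equation}\label{eq:change}
\int_0^Rh(m(r,t))\,\rho r\dd r=\int_0^{m(R,t)}h(y)\dd y,
\end{equation}
which holds for every Borel function $h\ge0$ and every integrable density
$\rho\ge0$.

\begin{proposition}\label{prop:swirl}
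Under the assumptions of Theorem \ref{thm:main}, as $\eps\to0$,
\begin{equation}\label{eq:delta}
\delta_\eps=\sup_{0\le t\le T}\int_0^R\rho\,|\Gamma-\Gamma_*(m)|^2r\dd r
\longrightarrow0,\qquad
\eps\iint_{Q_0}\mu r\Gamma_r^2\longrightarrow0.
\end{equation}
\end{proposition}

\begin{proof}
Multiply \eqref{eq:angular} by $\Gamma$, which vanishes at both endpoints. This
gives
\[
\frac12\frac{\dd}{\dd t}\int_0^R\rho\Gamma^2r\dd r
+(1+\sigma)\eps\int_0^R\mu r\Gamma_r^2\dd r
=2(1-\sigma)\eps\int_0^R\mu\Gamma\Gamma_r\dd r.
\]
The right-hand side is zero for $\sigma=1$. If $\sigma=0$, then $\mu=\rho$ by
assumption, and
$2\mu|\Gamma\Gamma_r|\le\frac12\mu r\Gamma_r^2+2\rho W^2r$. In both cases,
\eqref{eq:basic} yields
\begin{equation}\label{eq:Gamma2}
\frac{\dd}{\dd t}\int_0^R\rho\Gamma^2r\dd r
+\eps\int_0^R\mu r\Gamma_r^2\dd r\le C\eps.
\end{equation}

Fix $g\in C_c^\infty(0,M)$ and set $G=g(m)$. Then
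\[
G_t+UG_r=0,\qquad G_r=g'(m)r\rho.
\]
Since $M^\eps\to M$, the function $G$ vanishes near $r=R$ for small $\eps$. By
\eqref{eq:mu}, it also vanishes for $r\le a$, where $a>0$ depends on $g$ but
not on $\eps$. Multiplying \eqref{eq:angular} by $G$, we find
\[
\frac{\dd}{\dd t}\int_0^R\rho\Gamma Gr\dd r
=-(1+\sigma)\eps\int_a^R\mu
\bigl[(r\Gamma_r-(2-\sigma)\Gamma)G_r+\sigma\Gamma_rG\bigr]\dd r.
\]
We have $|\Gamma|+|\Gamma_r|\le C|\nabla u|$. Hence \eqref{eq:basic} and
\eqref{eq:small} give
\begin{equation}\label{eq:cross}
\int_0^T\Bigl|\frac{\dd}{\dd t}\int_0^R\rho\Gamma Gr\dd r\Bigr|\dd t
\le C_g\Bigl(\iint_{Q_a}\eps\mu(1+\rho^2)\Bigr)^{1/2}\longrightarrow0.
\end{equation}

By \eqref{eq:change}, $\int_0^R\rho G^2r\dd r$ does not depend on time.
Combining this with \eqref{eq:Gamma2} and \eqref{eq:cross}, we obtain,
uniformly for $t\le T$,
\[
\int_0^R\rho|\Gamma-G|^2r\dd r+\eps\int_0^t\!\!\int_0^R\mu r\Gamma_r^2\dd r\dd s
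\le\int_0^R\rho_0^\eps\,|rW_0^\eps-g(m_0^\eps)|^2r\dd r+o(1).
\]
By \eqref{eq:approx}, $m_0^\eps\to m_0$ uniformly. The right-hand side
therefore tends to $\norm{\Gamma_*-g}_{L^2(0,M)}^2$. Also,
\eqref{eq:change} gives
\[
\int_0^R\rho|G-\Gamma_*(m)|^2r\dd r\le\norm{\Gamma_*-g}_{L^2(0,M)}^2.
\]
Thus the upper limits of both quantities in \eqref{eq:delta} are at most
$4\norm{\Gamma_*-g}_{L^2(0,M)}^2$. Letting $g\to\Gamma_*$ in $L^2(0,M)$ proves
the proposition.
\end{proof}

\section{Higher integrability of the radial velocity}\label{sec:flux}

For $\Lambda\ge1$ we put
\[
A_\Lambda=\min\{A,\Lambda\},\qquad \Phi=\rho A^2A_\Lambda.
\]
Our goal is to bound $\Phi$ in $L^1(Q_a)$. All constants in this section are
independent of $\Lambda$. By \eqref{eq:mu}, we may fix $a_0\in(0,R/2)$,
independent of $\eps$, with $m(2a_0,t)\le M/4$ for all $t\le T$. We take
$0<a\le a_0$ and let $\chi(r)$ equal $0$ for $r\le a$, $(r-a)/a$ for
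$a\le r\le2a$, and $1$ for $r\ge2a$.

\subsection{A truncated entropy}

Throughout this section, $\eta,q,b,S$ are the quantities \eqref{eq:pair}
generated by the odd function $\psi$ with $\psi'(\xi)=\min\{|\xi|,\Lambda\}$.

\begin{lemma}\label{lem:truncated}
There is a constant $c_0=c_0(\gamma)>0$ such that
\begin{equation}\label{eq:truncated}
c_0\Phi\le q\le(1+\theta)\Phi,\qquad |S|\le2\theta\Phi,\qquad
|\eta|\le\rho AA_\Lambda,\qquad 0\le b\le A_\Lambda.
\end{equation}
Moreover,
\begin{equation}\label{eq:errors}
\sup_{0\le t\le T}\int_0^R|\eta|r\dd r
+\iint_{Q_a}\bigl(|b\Sigma|+|b\Sigma'|+|\Sigma b_r|\bigr)\le C.
\end{equation}
\end{lemma}

\begin{proof}
For $y\ge0$ we have
$\frac12y\min\{y,\Lambda\}\le\psi(y)\le y\min\{y,\Lambda\}$. Since
$|\xi|\le A$, this gives all of \eqref{eq:truncated} except the lower bound for
$q$.

The function $q$ is even in $U$, so we may assume $U\ge0$. Pairing $s$ with
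$-s$, we obtain
\[
\frac{2q}\rho=U\av{\psi(U+|s|f)+\psi(U-|s|f)}
+\theta f\av{|s|\bigl(\psi(U+|s|f)-\psi(U-|s|f)\bigr)}.
\]
The first average is nonnegative because $\psi$ is odd and increasing. If
$U\ge f$, it is at least $\psi(U)$. Since $\psi$ is convex on $[0,\infty)$,
\[
\psi(U+|s|f)-\psi(U-|s|f)\ge\psi(|s|f)\ge\tfrac12s^2f\min\{f,\Lambda\}.
\]
Hence the first term is at least $cA^2A_\Lambda$ when $U\ge f$, and the second
is at least $cA^2A_\Lambda$ when $U\le f$. This proves $q\ge c_0\Phi$.

For \eqref{eq:errors}, note that $|\eta|\le\rho A^2$ and
$\norm{\psi''}_{L^\infty}\le1$. We also have $\eps\mu U^2\le R^2\D$ and
$\eps\mu f^2\le C(1+\rho^\gamma)$. Therefore \eqref{eq:Sigma} gives
\[
|b\Sigma|+|b\Sigma'|\le CA(\eps\mu\D)^{1/2}\le C(1+\rho^\gamma+\D).
\]
The claim follows from \eqref{eq:basic} and \eqref{eq:balance}.
\end{proof}

Let $\varphi(r,t)$ vanish for $r\le a$ and at $r=R$. Testing
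\eqref{eq:balance} with $\varphi$ gives
\begin{equation}\label{eq:test}
\begin{split}
&\iint_{Q_a}\Bigl(r\eta\varphi_t+r(q-b\Sigma)\varphi_r+(S+b\rho W^2)\varphi\Bigr)\\
&\qquad=\Bigl[\int_a^Rr\eta\varphi\dd r\Bigr]_0^T
+\iint_{Q_a}(b\Sigma'+r\Sigma b_r)\varphi\le C\norm\varphi_{L^\infty}.
\end{split}
\end{equation}
We shall make two choices of $\varphi$.

\subsection{The interaction of two entropies}

\begin{lemma}\label{lem:interaction}
For every $\tau>0$ there is a constant $C_\tau$ such that
\begin{equation}\label{eq:interaction}
\int_0^T\!\!\int_a^{2a}\Phi\dd r\dd t\le\tau\iint_{Q_a}\Phi+C_\tau.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and Chebyshev's inequality, there is a constant $K_0$ such
that $\int_{\{A>K_0\}}\rho r\dd r\le M/4$ at every time. Choose an even
function $\psi_0\in C_c^\infty(\R)$ with $0\le\psi_0\le1$ and $\psi_0=1$ on
$[-K_0,K_0]$. Let $\eta_0,q_0,b_0,S_0$ be the quantities it generates, and
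define
\[
Y(r,t)=\int_r^R\eta_0(y,t)\,y\dd y.
\]
We have $0\le\eta_0\le\rho$, with $\eta_0=\rho$ where $A\le K_0$. Consequently,
\begin{equation}\label{eq:Y}
0\le Y\le M^\eps,\qquad
Y\ge M^\eps-\frac M4-\frac M4\ge\frac M4\quad\text{for }r\le2a.
\end{equation}

Since $\psi_0$ is even and $U(R,t)=0$, both $q_0$ and $b_0$ vanish at the wall.
Integrating the balance law for $\eta_0$ over $(r,R)$ therefore leaves no wall
term. By Lemma \ref{lem:balance},
\begin{equation}\label{eq:Yt}
Y_r=-r\eta_0,\qquad Y_t=r(q_0-b_0\Sigma)+Z,\qquad
\int_0^T\sup_{a\le r\le R}|Z|\dd t\le C.
\end{equation}

Take $\varphi=\chi r^NY$ in \eqref{eq:test}, where $Nc_0\ge2\theta$. The
integrand on the left-hand side equals
\begin{align*}
&\chi'r^{N+1}Yq+\chi r^NY\bigl(Nq+S+b\rho W^2\bigr)\\
&\qquad+\chi r^{N+1}\eta Z-r(\chi r^N)'Yb\Sigma\\
&\qquad+\chi r^{N+2}\bigl[\eta q_0-\eta_0q+(\eta_0b-\eta b_0)\Sigma\bigr].
\end{align*}
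By \eqref{eq:truncated} and \eqref{eq:Y}, the first line is nonnegative, and
it is at least $c\Phi$ on $(a,2a)$. By \eqref{eq:errors} and \eqref{eq:Yt}, the
second line is bounded in $L^1(Q_a)$. On $Q_a$ we also have
$|\Sigma|\le C\D^{1/2}$, by \eqref{eq:Sigma} and \eqref{eq:mu}. Hence
\begin{equation}\label{eq:I12}
\int_0^T\!\!\int_a^{2a}\Phi\dd r\dd t
\le C+C\iint_{Q_a}\bigl(I_1+I_2\D^{1/2}\bigr),
\end{equation}
where
\[
I_1=|\eta q_0|+|\eta_0q|,\qquad I_2=|\eta_0b|+|\eta b_0|.
\]

Both $I_1$ and $I_2$ vanish unless $A\le2f+K$, where $[-K,K]$ contains the
support of $\psi_0$. They are therefore bounded when $f\le1$. When $f\ge1$ and
$A\le2f+K$, the quantities $A$ and $f$ are comparable, and
\eqref{eq:compactgen} and \eqref{eq:truncated} give
\[
I_1\le C\rho\kappa\,\Phi,\qquad I_2^2\le C\rho\kappa^2f\,\Phi.
\]

If $\gamma\le3$, then $\kappa\le1/f$ and $\Phi\le C\rho f^3$ on this set. Thus
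$I_1+I_2^2\le C\rho^2f^2\le C\rho^{\gamma+1}$.

If $\gamma>3$, then $\theta>1$ and $\kappa\le f^{-1-\lambda}$. Since
$\lambda\theta=(1-\theta)/2$,
\[
\rho\kappa\le C\rho^{(1-\theta)/2},\qquad \rho\kappa^2f\le C.
\]
The first quantity tends to zero as $\rho\to\infty$, while $I_1$ is bounded
on sets where $\rho$ is bounded.

In both cases, Young's inequality gives, for every $\tau'>0$,
\[
I_1+I_2\D^{1/2}\le\tau'\Phi+C_{\tau'}\bigl(1+\rho^{\gamma+1}+\D\bigr)
\qquad\text{on }Q_a.
\]
Inserting this into \eqref{eq:I12} and using \eqref{eq:basic} and
\eqref{eq:density} proves \eqref{eq:interaction}.
\end{proof}

\subsection{The estimate up to the wall}

\begin{proposition}\label{prop:flux}
For every $0<a\le a_0$ and $\Lambda\ge1$,
\begin{equation}\label{eq:flux}
\iint_{Q_a}\rho A^2\min\{A,\Lambda\}\le C(1+\Lambda\delta_\eps),
\end{equation}
where $C$ is independent of $\eps$ and $\Lambda$.
\end{proposition}

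\begin{proof}
We first estimate the centrifugal term. On $Q_a$,
\[
W^2\le\frac2{a^2}\bigl(\Gamma_*(m)^2+|\Gamma-\Gamma_*(m)|^2\bigr),\qquad
\Gamma_*(m)^2A_\Lambda\le|\Gamma_*(m)|^3+A_\Lambda^3.
\]
Since $0\le b\le A_\Lambda\le\Lambda$, it follows that
\begin{equation}\label{eq:centrifugal}
b\rho W^2\le\frac2{a^2}(\Phi+F),\qquad
F=\rho|\Gamma_*(m)|^3+\Lambda\rho|\Gamma-\Gamma_*(m)|^2.
\end{equation}
By \eqref{eq:change} and the definition of $\delta_\eps$, we have
$\iint_{Q_a}F\le C(1+\Lambda\delta_\eps)$.

Now take $\varphi=-\chi(r)(R-r)r^{-N}$ in \eqref{eq:test}, with
$Nc_0\ge2\theta+2/a^2$. For $2a<r<R$,
\begin{align*}
rq\varphi_r+(S+b\rho W^2)\varphi
&=r^{1-N}q+(R-r)r^{-N}\bigl(Nq-S-b\rho W^2\bigr)\\
&\ge c\Phi-CF.
\end{align*}
For $a<r<2a$, the left-hand side is at least $-C(\Phi+F)$. The term
$rb\Sigma\varphi_r$ is controlled by \eqref{eq:errors}. Therefore
\[
\iint_{Q_a}\Phi\le C(1+\Lambda\delta_\eps)+C\int_0^T\!\!\int_a^{2a}\Phi\dd r\dd t.
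\]
The integral on the left is finite for each $\eps$. We apply Lemma
\ref{lem:interaction} with $\tau$ small and absorb the resulting term, which
gives \eqref{eq:flux}.
\end{proof}

\section{The inviscid limit}\label{sec:limit}

We now restore the superscript $\eps$. Subsequences are not relabeled.

\subsection{Strong convergence}

\begin{lemma}\label{lem:pointwise}
Along a subsequence, $(\rho^\eps,\rho^\eps U^\eps)$ converges almost everywhere
in $Q_0$.
\end{lemma}

\begin{proof}
Let $\Lambda_\eps=(\delta_\eps+\eps)^{-1}$, which tends to infinity by
Proposition \ref{prop:swirl}. Put $B_\eps=\{A^\eps>\Lambda_\eps\}$ and define
\[
(\tilde\rho^\eps,\tilde U^\eps)=
\begin{cases}
(\rho^\eps,U^\eps)&\text{outside }B_\eps,\\
(\eps,0)&\text{on }B_\eps.
\end{cases}
\]
By \eqref{eq:density}, and by \eqref{eq:flux} with $\Lambda=\Lambda_\eps$, this
sequence satisfies the integral bound in Lemma \ref{lem:CP}.

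Let $\psi\in C_c^2(\R)$ be supported in $[-K,K]$. For the original solution,
\eqref{eq:balance} can be written as
\[
\eta_t+q_r=(b\Sigma)_r
+\frac1r\bigl(b\Sigma-q+S+b\rho W^2-b\Sigma'-r\Sigma b_r\bigr).
\]
The last term is bounded in $L^1(Q_a)$ for every $a>0$, by Lemma
\ref{lem:balance} and \eqref{eq:SigmaL1}. By \eqref{eq:mu} and
\eqref{eq:small}, $(\eps\mu)^{1/2}\to0$ in $L^6(Q_a)$. Hence \eqref{eq:Sigma}
gives $b\Sigma\to0$ in $L^{3/2}(Q_a)$.

It follows that $\eta_t+q_r$ is precompact in $W^{-1,3/2}_{\rm loc}(Q_0)$,
since in two dimensions bounded sets of $L^1$ are precompact in that space.
The same sequence is bounded in $W^{-1,p}_{\rm loc}(Q_0)$ for some $p>2$, by
Lemma \ref{lem:balance}. By interpolation, as in Murat's lemma
\cite{Murat1981}, it is precompact in $H^{-1}_{\rm loc}(Q_0)$.

The modification changes $\eta$ and $q$ only on $B_\eps$, where their new
values are $O(\eps)$. Their old values on $B_\eps$ vanish unless
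$2f^\eps+K>\Lambda_\eps$, and by \eqref{eq:basic} this happens on a subset of
$Q_a$ whose measure tends to zero. In view of the $L^p$ bound, the change tends
to zero in $L^2(Q_a)$. So the $H^{-1}_{\rm loc}$ precompactness also holds for
$(\tilde\rho^\eps,\tilde U^\eps)$, and Lemma \ref{lem:CP} applies to this
sequence.

Finally, \eqref{eq:basic} gives
\[
\iint_{B_\eps}\rho^\eps(1+|U^\eps|)\,r\le C\Lambda_\eps^{-1}\longrightarrow0.
\]
Thus the original and the modified densities and momenta have the same limits
in measure. A further subsequence converges almost everywhere.
\end{proof}

Let $\rho$ be the limit of $\rho^\eps$, and let $m$ be its mass coordinate. On
$\{\rho>0\}$ we define $U=\lim U^\eps$ and $W=\Gamma_*(m)/r$. On $\{\rho=0\}$
we set $U=W=0$.

\begin{proposition}\label{prop:strong}
The convergence \eqref{eq:main-convergence} holds on $(0,T)$.
\end{proposition}

\begin{proof}
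Fix $0<a\le a_0$. By Lemma \ref{lem:pointwise}, \eqref{eq:density} and
Vitali's theorem, $\rho^\eps\to\rho$ in $L^\gamma(Q_a)$. By \eqref{eq:center}
and Fatou's lemma, the integral of $(\rho^\eps)^\gamma+\rho^\gamma$ over
$B_a\times(0,T)$ is at most $Ca^{1/2}$. This proves the convergence of the
density. In particular, $m^\eps\to m$ in $L^1(0,T;L^\infty(0,R))$, and
$m(R,t)=M$ for almost every $t$.

For the radial velocity, let
$\Theta_\Lambda(y)=\max\{-\Lambda,\min\{y,\Lambda\}\}$. The functions
$\sqrt{\rho^\eps}\,\Theta_\Lambda(U^\eps)$ converge to
$\sqrt\rho\,\Theta_\Lambda(U)$ almost everywhere, both on $\{\rho>0\}$ and on
$\{\rho=0\}$. They converge in $L^2(Q_a)$ because $\rho^\eps$ is uniformly
integrable. By \eqref{eq:flux},
\[
\iint_{Q_a\cap\{|U^\eps|>\Lambda\}}\rho^\eps|U^\eps|^2
\le\frac C\Lambda+C\delta_\eps.
\]
By Fatou's lemma, the limit satisfies the same estimate without the last term.
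Letting $\eps\to0$ and then $\Lambda\to\infty$, we obtain
$\sqrt{\rho^\eps}\,U^\eps\to\sqrt\rho\,U$ in $L^2(Q_a)$.

For the tangential velocity, let $g\in C_c^\infty(0,M)$. Then
$\sqrt{\rho^\eps}\,g(m^\eps)\to\sqrt\rho\,g(m)$ in $L^2(Q_a)$. By
\eqref{eq:change}, replacing $g$ by $\Gamma_*$ on either side causes an error
of at most $C\norm{\Gamma_*-g}_{L^2(0,M)}$, uniformly in $\eps$. Hence
$\sqrt{\rho^\eps}\,\Gamma_*(m^\eps)\to\sqrt\rho\,\Gamma_*(m)$ in $L^2(Q_a)$.
Proposition \ref{prop:swirl} then gives
$\sqrt{\rho^\eps}\,W^\eps\to\sqrt\rho\,W$ in $L^2(Q_a)$.

It remains to treat the center. By \eqref{eq:center}, the integral of
$\rho^\eps|u^\eps|^2$ over $B_a\times(0,T)$ is at most $Ca^{1/2}$. The
convergence just proved, on every smaller annulus, gives the same bound for
$\rho|u|^2$. Letting $a\to0$ completes the proof.
\end{proof}

\subsection{The limit equations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
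Apply Proposition \ref{prop:strong} for $T=1,2,\dots$ and take a diagonal
subsequence. This gives \eqref{eq:main-convergence} for every $T$. Identity
\eqref{eq:main-kelvin} holds by the definition of $W$. Since
$|\curl u^\eps|=|\Gamma_r^\eps|/r$, statement \eqref{eq:main-kato} is the
second part of \eqref{eq:delta}.

The energies $E^\eps$ are nonincreasing and converge to $E$ in
$L^1_{\rm loc}[0,\infty)$, and $E^\eps(0)\to E_0$. Therefore
$E(t)\le E(s)\le E_0$ for almost all $s<t$. The viscous solutions satisfy
\eqref{eq:weakmass}, and this identity passes to the limit.

We turn to \eqref{eq:weakmom}. Suppose first that $\varphi=0$ on
$\partial\Omega$. The viscous solution satisfies \eqref{eq:weakmom} up to the
term $\eps\int\!\!\int\mathbb S^\eps:\nabla\varphi\dd x\dd t$. If $\varphi$
vanishes for $t\ge T$, this term is bounded by
\[
C\Bigl(\eps\iint_{Q_0}r\mu\Bigr)^{1/2}\Bigl(\iint_{Q_0}r\D\Bigr)^{1/2}
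\le C\eps^{1/2}.
\]
All other terms converge by \eqref{eq:main-convergence} and \eqref{eq:approx}.

Next let $\varphi=r\phi(r,t)e_\theta$, where $\phi$ vanishes near $r=0$ but is
arbitrary at $r=R$. Then $\divg\varphi=0$ and
$u\otimes u:\nabla\varphi=U\Gamma\phi_r$. So \eqref{eq:weakmom} is the identity
\begin{equation}\label{eq:transport}
\int_0^\infty\!\!\int_0^R\rho\,g(m)(\phi_t+U\phi_r)\,r\dd r\dd t
+\int_0^R\rho_0\,g(m_0)\phi(r,0)\,r\dd r=0
\end{equation}
with $g=\Gamma_*$. For $g\in C_c^\infty(0,M)$, the viscous solution satisfies
\eqref{eq:transport} exactly, because $g(m^\eps)$ is transported by $U^\eps$
and $U^\eps(R,t)=0$. We let $\eps\to0$, and then let $g\to\Gamma_*$ in
$L^2(0,M)$ using \eqref{eq:change}. This proves \eqref{eq:weakmom} for such
$\varphi$.

Finally, let $\varphi$ be any test field that is tangent to $\partial\Omega$.
Since $(\rho,u)$ and the data are axisymmetric, \eqref{eq:weakmom} is unchanged
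when $\varphi$ is replaced by its average over rotations. The average has the
form $\varphi^re_r+\varphi^\theta e_\theta$, with $\varphi^r(R,t)=0$. A smooth
radial cutoff splits it into a field that vanishes on $\partial\Omega$ and a
field of the second type. Hence \eqref{eq:weakmom} holds in general.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
Take $\alpha=1$ and $\sigma=0$. It suffices to construct data satisfying
\eqref{eq:approx}. Choose smooth positive radial functions $\rho_k\to\rho_0$
in $L^\gamma$ that are constant near $r=0$ and near $r=R$. Choose smooth
axisymmetric fields $z_k\to\sqrt{\rho_0}\,u_0$ in $L^2$ with compact support in
$\Omega\setminus\{0\}$. The pair $(\rho_k,z_k/\sqrt{\rho_k})$ is a constant
state at rest near the wall, so it satisfies the compatibility condition for
every $\eps$. If $k=k(\eps)$ tends to infinity slowly enough, then
$\eps\norm{\nabla\sqrt{\rho_k}}_{L^2}$ stays bounded. Theorem \ref{thm:main}
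now provides the solution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bony1987}
J.-M. Bony, Solutions globales born\'ees pour les mod\`eles discrets de
l'\'equation de Boltzmann, en dimension 1 d'espace, \emph{Journ\'ees
\'Equations aux D\'eriv\'ees Partielles} (1987), Exp.~XVI.

\bibitem{BD2004}
D. Bresch and B. Desjardins, Quelques mod\`eles diffusifs capillaires de type
Korteweg, \emph{C. R. M\'ecanique} 332 (2004), 881--886.

\bibitem{BDL2003}
D. Bresch, B. Desjardins and C.-K. Lin, On some compressible fluid models:
Korteweg, lubrication, and shallow water systems, \emph{Comm. Partial
Differential Equations} 28 (2003), 843--868.

\bibitem{CG1996}
G.-Q. Chen and J. Glimm, Global solutions to the cylindrically symmetric
rotating motion of isentropic gases, \emph{Z. Angew. Math. Phys.} 47 (1996),
353--372.

\bibitem{CP2010}
G.-Q. Chen and M. Perepelitsa, Vanishing viscosity limit of the Navier--Stokes
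equations to the Euler equations for compressible fluid flow, \emph{Comm. Pure
Appl. Math.} 63 (2010), 1469--1504.

\bibitem{CP2015}
G.-Q. Chen and M. Perepelitsa, Vanishing viscosity solutions of the
compressible Euler equations with spherical symmetry and large initial data,
\emph{Comm. Math. Phys.} 338 (2015), 771--800.

\bibitem{CW2022}
G.-Q. Chen and Y. Wang, Global solutions of the compressible Euler equations
with large initial data of spherical symmetry and positive far-field density,
\emph{Arch. Ration. Mech. Anal.} 243 (2022), 1699--1771.

\bibitem{CZZ2025}
G.-Q. Chen, J. Zhang and S. Zhu, Global regular solutions of the degenerate
compressible Navier--Stokes equations with large initial data of spherical
symmetry, arXiv:2512.18545.

\bibitem{DiPerna1983}
R. J. DiPerna, Convergence of the viscosity method for isentropic gas dynamics,
\emph{Comm. Math. Phys.} 91 (1983), 1--30.

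\bibitem{FS1999}
H. Frid and V. Shelukhin, Boundary layers for the Navier--Stokes equations of
compressible fluids, \emph{Comm. Math. Phys.} 208 (1999), 309--330.

\bibitem{HXY2026}
S. Hu, Z. Xin and Y. Yuan, Expanding solutions to the compressible
Navier--Stokes equations with degenerate viscosities in spherical symmetry:
global existence and inviscid limit, arXiv:2608.25394.

\bibitem{HPWWZ2014}
F. Huang, R. Pan, T. Wang, Y. Wang and X. Zhai, Vanishing viscosity limit for
isentropic Navier--Stokes equations with density-dependent viscosity, preprint.

\bibitem{HLM2026}
X. Huang, M. Lei and W. Meng, Global existence and large-time behavior of
classical axisymmetric solutions to the two-dimensional viscous Saint-Venant
equations and related models, arXiv:2611.29974.

\bibitem{HMZ2025}
X. Huang, W. Meng and X. Zhang, On global classical and weak solutions with
arbitrary large initial data to the multi-dimensional viscous Saint-Venant
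system and compressible Navier--Stokes equations subject to the BD entropy
condition under spherical symmetry, arXiv:2512.15029.

\bibitem{JZ2001}
S. Jiang and P. Zhang, On spherically symmetric solutions of the compressible
isentropic Navier--Stokes equations, \emph{Comm. Math. Phys.} 215 (2001),
559--581.

\bibitem{Kato1984}
T. Kato, Remarks on zero viscosity limit for nonstationary Navier--Stokes flows
with boundary, in \emph{Seminar on Nonlinear Partial Differential Equations},
Springer, New York, 1984, 85--98.

\bibitem{LW2007}
P. G. LeFloch and M. Westdickenberg, Finite energy solutions to the isentropic
Euler equations with geometric effects, \emph{J. Math. Pures Appl.} 88 (2007),
389--429.

\bibitem{LPS1996}
P.-L. Lions, B. Perthame and P. E. Souganidis, Existence and stability of
entropy solutions for the hyperbolic systems of isentropic gas dynamics in
Eulerian and Lagrangian coordinates, \emph{Comm. Pure Appl. Math.} 49 (1996),
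599--638.

\bibitem{LPT1994}
P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic
gas dynamics and $p$-systems, \emph{Comm. Math. Phys.} 163 (1994), 415--431.

\bibitem{LMN2008}
M. C. Lopes Filho, A. L. Mazzucato and H. J. Nussenzveig Lopes, Vanishing
viscosity limit for incompressible flow inside a rotating circle,
\emph{Phys. D} 237 (2008), 1324--1333.

\bibitem{MV2026}
J. Meng and A. F. Vasseur, Weak-BV stability and inviscid limits for barotropic
flows with outflow boundary conditions, arXiv:2610.07574.

\bibitem{Murat1981}
F. Murat, L'injection du c\^one positif de $H^{-1}$ dans $W^{-1,q}$ est
compacte pour tout $q<2$, \emph{J. Math. Pures Appl.} 60 (1981), 309--322.

\bibitem{Schrecker2020}
M. R. I. Schrecker, Spherically symmetric solutions of the multi-dimensional,
compressible, isentropic Euler equations, arXiv:1901.09736.

\bibitem{Sueur2014}
F. Sueur, On the inviscid limit for the compressible Navier--Stokes system in an
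impermeable bounded domain, \emph{J. Math. Fluid Mech.} 16 (2014), 163--178.

\bibitem{Tartar1979}
L. Tartar, Compensated compactness and applications to partial differential
equations, in \emph{Nonlinear Analysis and Mechanics: Heriot--Watt Symposium,
Vol.~IV}, Pitman, Boston, 1979, 136--212.

\bibitem{Yuan2020}
D. Yuan, Global solutions to rotating motion of isentropic flows with
cylindrical symmetry, arXiv:2003.08659.

\end{thebibliography}
\end{document}
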